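\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\V}{\mathbf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Min-max minimal disks without harmonic replacement]{Min-max minimal disks with free boundary\\ without harmonic replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

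\begin{abstract}
We give a short proof of the theorem of Lin--Sun--Zhou and Laurain--Petrides that the width of a class of sweepouts by disks with free boundary is realized by finitely many minimal disks and minimal spheres, and that all almost maximal slices of suitable sweepouts are close to such a configuration as varifolds.

The sweepouts are tightened by a single step of gradient descent. Compactness, the energy identity and the regularity of the limits all follow from the elementary inequality $\area(w)\le C\|\Delta w\|_{L^1}^2$ for maps defined on the plane. Apart from standard linear analysis, the only result we quote is the measurable Riemann mapping theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $\cN\subset\R^N$ be a closed Riemannian manifold, isometrically embedded, and let $\Gamma\subset\cN$ be a smooth closed submanifold of any positive codimension. Let $D$ be the unit disk. By a \emph{minimal disk with free boundary} we mean a smooth, weakly conformal, harmonic map $u:\overline D\to\cN$ with $u(\partial D)\subset\Gamma$ and $\partial_\nu u\perp\Gamma$ along $\partial D$. A \emph{minimal sphere} is a smooth, weakly conformal, harmonic map $\mathbf S^2\to\cN$. Constant maps are allowed.

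Unstable minimal disks with free boundary were constructed by Struwe \cite{St84} in $\R^3$ and by Fraser \cite{Fr00} in general, using perturbed energies in the manner of Sacks--Uhlenbeck \cite{SU81}. It is a finer problem to show that no area is lost in the limit, and that this is so for \emph{every} sequence of almost maximal slices. For sweepouts by spheres this was done by Colding--Minicozzi \cite{CM08} using harmonic replacement. Lin--Sun--Zhou \cite{LSZ} and, independently, Laurain--Petrides \cite{LP19} carried that method over to disks with free boundary. It is also the method of later work in higher genus, such as \cite{Su22,CZ26}. It rests on an energy convexity theorem, on the continuity of the replacement, on estimates for successive replacements, and on an analysis of almost harmonic maps on long cylinders. The purpose of this paper is to prove the main theorem of \cite{LSZ} without any of these.

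We now state the result. Put
\[
\cX=\{u\in C^0(\overline D,\cN)\cap W^{1,2}(D,\cN):u(\partial D)\subset\Gamma\},\qquad E(u)=\frac12\int_D|\nabla u|^2 .
\]
A \emph{sweepout} is a path $t\mapsto\gamma_t\in\cX$, $t\in[0,1]$, continuous in $C^0\cap W^{1,2}$, such that $\gamma_0$ and $\gamma_1$ are constant maps. Let $\Omega$ be the space of sweepouts and $\Omega_\beta$ the homotopy class of $\beta\in\Omega$. The \emph{width} of this class is
\[
W=\inf_{\gamma\in\Omega_\beta}\ \max_{t\in[0,1]}\area(\gamma_t).
\]
We write $\V(u)$ for the varifold of a map $u$ and $d_V$ for the varifold distance; see Section \ref{S:notation}.

\begin{thm}[{\cite[Theorem 0.1]{LSZ}}]\label{T:main}
Let $\beta\in\Omega$ have width $W>0$. There are sweepouts $\gamma^j\in\Omega_\beta$ with $\max_tE(\gamma^j_t)\to W$ that have the following property. For each $\epsilon>0$ there are $\bar j$ and $\delta>0$ such that, whenever $j>\bar j$ and $\area(\gamma^j_t)>W-\delta$, one can find finitely many minimal disks with free boundary $u_k$ and finitely many (possibly no) minimal spheres $\hat u_l$ with
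\[
d_V\Big(\V(\gamma^j_t),\ \sum_k\V(u_k)+\sum_l\V(\hat u_l)\Big)<\epsilon,
\qquad
\sum_k\area(u_k)+\sum_l\area(\hat u_l)=W .
\]
\end{thm}

\begin{rem}
The interval $[0,1]$ enters the proof only as a compact metric space. The theorem therefore holds, with the same proof, for any number of parameters.
\end{rem}

\subsection*{Sketch of main ideas}
We keep the outline of \cite{CM08}: reparametrize, tighten, and prove compactness. The new point is that compactness holds under a much weaker hypothesis than the one harmonic replacement provides. It is enough that $E(u_j)-\area(u_j)\to0$ and that $u_j$ be a Palais--Smale sequence for the norm $\|\cdot\|_{L^\infty}+\|\nabla\cdot\|_{L^2}$ on variations. The first variation is Lipschitz in this norm, so one step of gradient descent produces such sequences.

General Palais--Smale sequences can lose energy \cite{Pa96}. That almost conformality prevents such a loss in necks is an idea of \cite{CM08}; see also \cite{HRT16}. We exploit almost conformality through the inequality
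\begin{equation}\label{E:model}
\int_{\R^2}|\nabla w^1\wedge\nabla w^2|\le C\,\|\Delta w^1\|_{L^1}\|\Delta w^2\|_{L^1}.
\end{equation}
For an almost harmonic map the $L^1$ norm of the Laplacian is essentially bounded by the energy, and for an almost conformal map the energy is essentially the area. So \eqref{E:model} turns into $E\le CE^2+o(1)$. We apply it with three kinds of cutoff functions. Cutoffs on small disks give regularity, fixed cutoffs give strong convergence away from finitely many points, and logarithmic cutoffs show that any separated piece of the sequence has energy tending to zero or bounded below by a constant. An induction in which the energy is halved at each step then finishes the proof. Necks need no separate treatment. The boundary is handled by splitting the map into two parts, one reflected evenly and one oddly.

Several ingredients are borrowed. Reflection at a free boundary appears in \cite{GJ87,Sc06}. The regularity of weakly conformal solutions is a theorem of Gr\"uter \cite{Gr81}; we reprove it by Widman's hole filling \cite{Wi71} and a potential estimate of Adams \cite{Ad75}. The $L^1$ compactness of gradients is in the spirit of \cite{BM92}. The treatment of defect measures and the use of concentration functions follow Lions \cite{Li85} and Brezis--Coron \cite{BC85}. The descent direction is the usual pseudo-gradient \cite{St08}. We claim no novelty for \eqref{E:model} itself. For $\log|z|$ and $\log|z-1|$ it says that the amoeba of a line has finite area \cite{PR04}, and related determinant estimates lead to Michael--Simon inequalities in \cite{DP26}. We are not aware of an earlier use of it in min-max theory.

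\subsection*{Layout of the paper}
Section \ref{S:notation} sets up the variations and the reflection. Sections \ref{S:area} and \ref{S:reg} contain the area inequality and the regularity lemma. In Section \ref{S:overview} we reduce Theorem \ref{T:main} to three statements, which are proved in Sections \ref{S:conformal}, \ref{S:tight} and \ref{S:compact}. Section \ref{S:fixed} comments on sweepouts with prescribed end points.

\section{Notations}\label{S:notation}

We write $\|w\|=\|w\|_\infty+\|\nabla w\|_2$, and $J(w)=|\partial_1w\wedge\partial_2w|\le\frac12|\nabla w|^2$, so that $\area(w)=\int J(w)$. Since
\[
|J(v)-J(w)|\le C|\nabla v-\nabla w|\,(|\nabla v|+|\nabla w|),
\]
changing an $L^2$-bounded sequence of gradients by $o(1)$ in $L^2$ changes $J$ by $o(1)$ in $L^1$. Unless stated otherwise, constants $C$ depend only on $\Gamma\subset\cN\subset\R^N$.

For a map $u$ and a weight $\chi$ with values in $[0,1]$, the varifold $\V(u,\chi)$ is the measure on the Grassmann bundle $G_2\cN$ given by
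\[
\V(u,\chi)(f)=\int\chi\,f\big(u,\operatorname{span}(\partial_1u,\partial_2u)\big)\,J(u),\qquad f\in C^0(G_2\cN),
\]
and $\V(u)=\V(u,1)$. The integrand $fJ$, taken to be zero where $J=0$, is a continuous function of $(u,\nabla u)$ bounded by a multiple of $|\nabla u|^2$. The distance $d_V$ metrizes weak convergence of varifolds of bounded mass.

Given $p\in\R^2\cup\{\infty\}$ and a neighborhood of $p$, there are Lipschitz functions $\eta:\R^2\to[0,1]$ that equal $1$ near $p$, are supported in that neighborhood, and have $\|\nabla\eta\|_2$ as small as we like. These are the usual \emph{logarithmic cutoffs} at $p$.

\subsection{Variations}
Fix a smooth map $\Phi':\R^N\to\R^N$ that agrees near $\Gamma$ with the nearest point projection onto $\Gamma$. Set $\Phi''(p)=p-\Phi'(p)$ and $\Phi=(\Phi',\Phi''):\cN\to\R^N\times\R^N$. At $p\in\Gamma$ we have $\Phi''(p)=0$, and $d\Phi'_p$ is the orthogonal projection onto $T_p\Gamma$.

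For $v=(v',v'')\in\R^N\times\R^N$ let $Y_v$ be the gradient on $\cN$ of the function $v\cdot\Phi$, and let $F(\cdot,v)$ be its time-one flow. Then $F$ is smooth, and $\tau\mapsto F(p,\tau v)$ is the flow line of $Y_v$ through $p$. If $v''=0$, then $Y_v$ is tangent to $\Gamma$ and $F(\cdot,v)$ preserves $\Gamma$. Therefore, if
\[
u\in\cX,\qquad \xi\in\cZ:=\{\xi=(\xi',\xi'')\in C^0\cap W^{1,2}(\overline D,\R^{2N}):\ \xi''=0\text{ on }\partial D\},
\]
the map $u^\xi(x)=F(u(x),\xi(x))$ lies in $\cX$, and it depends continuously on $(u,\xi)$. Note that the vector space $\cZ$ does not depend on $u$. The product rule gives the first variation
\begin{equation}\label{E:first}
\delta E_u(\xi):=\int_D\nabla u\cdot\nabla\big(Y_\xi(u)\big)=\int_D\nabla(\Phi\circ u)\cdot\nabla\xi+Q(u)\cdot\xi,
\end{equation}
where $Q(u)=\sum_i\Hess_{\cN}\Phi\,(\partial_iu,\partial_iu)$, and we have $\frac{d}{d\tau}E(u^{\tau\xi})=\delta E_{u^{\tau\xi}}(\xi)$ for all $\tau$. Let $|\delta E_u|$ be the norm of the linear functional $\delta E_u$ on $(\cZ,\|\cdot\|)$. By \eqref{E:first} and the Cauchy--Schwarz inequality, for each $\Lambda$ there is $C_\Lambda$ such that
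\begin{equation}\label{E:lip}
|\delta E_u|\le C_\Lambda,\qquad|\delta E_u-\delta E_v|\le C_\Lambda\|u-v\|\qquad\text{if }E(u),E(v)\le\Lambda .
\end{equation}

\subsection{Reflection}
The quantities $E$, $\area$, $\V$, $\|\cdot\|$ and $|\delta E|$ are conformally invariant. We may thus regard $u\in\cX$ as a map on $H=\{x_2>0\}$, or on any translate of $H$. Let $\bar x=(x_1,-x_2)$ and $R(v',v'')=(v',-v'')$. The \emph{double} of $u$ is the bounded map $U:\R^2\to\R^{2N}$ defined by
\[
U(x)=\Phi(u(x)),\qquad U(\bar x)=R\,\Phi(u(x))\qquad(x\in H).
\]
Since $\Phi''(u)=0$ on $\partial H$, the two halves match and $\nabla U\in L^2(\R^2)$. Extend $Q(u)$ to a function $Q^\sharp(u)$ on $\R^2$ by the same rule.

On $H$ we have $u=U'+U''$. Hence $|\nabla u|$ and $|\nabla U|$ are comparable there, and $J(u)\le2J(U)$. It follows that, on $\R^2$,
\begin{equation}\label{E:pointwise}
|Q^\sharp(u)|\le C|\nabla U|^2,\qquad|\nabla U|^2\le CJ(U)+e,\qquad\|e\|_1\le C\big(E(u)-\area(u)\big),
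\end{equation}
where $e$ is a multiple of the even extension of $\frac12|\nabla u|^2-J(u)$. If $\xi:\R^2\to\R^{2N}$ is Lipschitz with compact support, then $x\mapsto\xi(x)+R\xi(\bar x)$, restricted to $H$, belongs to $\cZ$. Inserting it in \eqref{E:first} gives
\begin{equation}\label{E:double}
\Big|\int_{\R^2}\nabla U\cdot\nabla\xi+Q^\sharp(u)\cdot\xi\Big|\le2\,|\delta E_u|\,\|\xi\| .
\end{equation}

\section{An area inequality for maps of the plane}\label{S:area}

Let $K(x)=x/(2\pi|x|^2)$ be the gradient of the fundamental solution of the Laplacian. In this section and the next, maps take values in $\R^{2N}$. The following is \eqref{E:model} with an error term.

\begin{thm}\label{T:area}
Let $w\in W^{1,2}_\loc(\R^2)$ have $\nabla w\in L^2$, and suppose that
\[
\Big|\int\nabla w\cdot\nabla\xi\Big|\le a\|\xi\|_\infty+b\|\nabla\xi\|_2\qquad\text{for all }\xi\in C_c^\infty(\R^2).
\]
Then each component of $w$ satisfies $\nabla w^i=K*m^i+f^i$, where $m^i$ is a measure of total variation at most $a$ and $\|f^i\|_2\le b$. Moreover,
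\[
\area(w)\le C\big(a^2+b^2+b\|\nabla w\|_2\big).
\]
\end{thm}

\begin{proof}
Let $\mathcal G$ be the closure in $L^2$ of the gradients of scalar test functions. Embed the test functions in $C_0(\R^2)\times\mathcal G$ by $\xi\mapsto(\xi,\nabla\xi)$. The Hahn--Banach and Riesz theorems give $m^i$ and $f^i\in\mathcal G$, with the stated bounds, such that
\[
\int\nabla w^i\cdot\nabla\xi=-\int\xi\,dm^i+\int f^i\cdot\nabla\xi .
\]
The field $Z^i=\nabla w^i-f^i\in L^2$ has zero curl and divergence $m^i$, and so does $K*m^i$. Their difference is therefore harmonic. Its averages over disks of radius $r$ are $O(1/r)$, because $Z^i\in L^2$ and the integral of $|K|$ over any such disk is at most $r$. By the mean value property, $Z^i=K*m^i$.

For $y\ne z$, translation, rotation and scaling show that
\[
\int_{\R^2}|K(x-y)\wedge K(x-z)|\,dx=\frac1{4\pi^2}\int_{\R^2}\frac{|x_2|}{|x|^2\,|x-(1,0)|^2}\,dx=:c_0 .
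\]
This number is finite: the integrand is at most a multiple of the inverse distance near each of the two poles, and it is $O(|x|^{-3})$ at infinity. For $y=z$ the left side is zero. By Fubini's theorem,
\[
\int|Z^i\wedge Z^k|\le c_0\,a^2 .
\]
To finish, use $J(w)\le\sum_{i<k}|\nabla w^i\wedge\nabla w^k|$, the identity
\[
\nabla w^i\wedge\nabla w^k=Z^i\wedge Z^k+f^i\wedge\nabla w^k+Z^i\wedge f^k,
\]
and the bound $\|Z^i\|_2\le\|\nabla w\|_2+b$.
\end{proof}

We will use the theorem in the following localized form.

\begin{cor}\label{C:area}
Let $U\in W^{1,2}_\loc(\R^2)$ be bounded, with $\nabla U\in L^2$. Suppose that, for a finite measure $\lambda\ge0$ and a number $s\ge0$,
\begin{equation}\label{E:approx}
\Big|\int\nabla U\cdot\nabla\xi\Big|\le\int|\xi|\,d\lambda+s\|\xi\|\quad\text{for all Lipschitz $\xi$ with compact support.}
\end{equation}
If $\chi:\R^2\to[0,1]$ is Lipschitz and $\nabla\chi\in L^2$, then
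\[
\area(\chi U)\le C\big(a^2+b^2+b\|\nabla(\chi U)\|_2\big),
\]
where
\[
a=\int\chi\,d\lambda+\int|\nabla\chi||\nabla U|+s\,(1+\|\nabla\chi\|_2),\qquad b=s+\big\||U||\nabla\chi|\big\|_2 .
\]
\end{cor}

\begin{proof}
We have
\[
\nabla(\chi U)\cdot\nabla\xi=\nabla U\cdot\nabla(\chi\xi)+\sum_i\partial_i\chi\,(U\cdot\partial_i\xi-\xi\cdot\partial_iU)
\]
and $\|\chi\xi\|\le(1+\|\nabla\chi\|_2)\|\xi\|_\infty+\|\nabla\xi\|_2$. So Theorem \ref{T:area} applies to $w=\chi U$ with these $a$ and $b$.
\end{proof}

By \eqref{E:pointwise} and \eqref{E:double}, the double of any $u\in\cX$ satisfies \eqref{E:approx} with
\begin{equation}\label{E:data}
\lambda=C|\nabla U|^2dx,\qquad s=2|\delta E_u| .
\end{equation}

\section{Regularity of conformal solutions}\label{S:reg}

\begin{lemma}\label{L:reg}
Let $U\in W^{1,2}_\loc(\R^2)$ be bounded, with $\nabla U\in L^2$ and $\Delta U\in L^1$. Suppose that $|\Delta U|\le C|\nabla U|^2$ and $|\nabla U|^2\le CJ(U)$ almost everywhere. Then $U\in C^{1,\alpha}_\loc(\R^2)$ for all $\alpha<1$.
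\end{lemma}

\begin{proof}
Fix a center $x$ and let $I(r)=\int_{B_r(x)}|\nabla U|^2$ and $h^2=I(2r)-I(r)$. Let $c$ be the mean of $U$ over $B_{2r}(x)\setminus B_r(x)$. Take $\chi$ equal to $1$ on $B_r(x)$, supported in $B_{2r}(x)$, with $|\nabla\chi|\le2/r$. We apply Corollary \ref{C:area} to $U-c$, with $\lambda=C|\nabla U|^2dx$ and $s=0$. Here $a\le C(I(2r)+h)$, and $b\le Ch$ by the Poincar\'e inequality on the annulus. Hence
\[
I(r)\le C\area\big(\chi(U-c)\big)\le C\big(I(2r)^2+h^2+h\,I(2r)^{1/2}\big).
\]
There is $r_0>0$ such that $I(2r)$ is small for all $r\le r_0$ and all $x$. For these $r$, Young's inequality gives $I(r)\le\frac12I(2r)+C_1\big(I(2r)-I(r)\big)$, that is,
\[
I(r)\le\frac{C_1+1/2}{C_1+1}\,I(2r).
\]
By iteration, $\int_{B_r(x)}|\Delta U|\le Mr^\kappa$ for all $x$ and $r$, with some $M$ and some $\kappa\in(0,1)$.

Theorem \ref{T:area} with $b=0$ gives $\nabla U=K*\Delta U$. Write $K$ as a bounded function plus $\sum_{k\ge0}K_k$, where $K_k$ is the restriction of $K$ to $\{2^{-k-1}<|x|\le2^{-k}\}$. Then $K_k*\Delta U$ is $O(2^{k(1-\kappa)})$ in $L^\infty$ and $O(2^{-k})$ in $L^1$. By interpolation the series converges in $L^p$ when $(1-\kappa)(p-1)<1$. So $\nabla U\in L^p_\loc$ for some $p>2$.

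If $\nabla U\in L^p_\loc$ with $2<p<4$, then $\Delta U\in L^{p/2}_\loc$, and hence $\nabla U\in L^q_\loc$ with $\frac12-\frac1q=2(\frac12-\frac1p)$. After finitely many such steps $\Delta U\in L^2_\loc$. Then $\nabla U\in L^q_\loc$, and so $U\in W^{2,q}_\loc$, for every $q<\infty$.
\end{proof}

\section{Overview of the variational approach}\label{S:overview}

Theorem \ref{T:main} is a consequence of the next three results. The first allows us to replace area by energy.

\begin{thm}\label{T:conformal}
If $\beta\in\Omega$ has width $W$ and $\eta>0$, there is $\gamma\in\Omega_\beta$ with $\max_tE(\gamma_t)\le W+\eta$.
\end{thm}

The second is the tightening.

\begin{thm}\label{T:tight}
For each $\Lambda$ there is $c_\Lambda>0$ with the following property. If $\tilde\gamma\in\Omega$ has $\max_tE(\tilde\gamma_t)\le\Lambda$ and $\eta>0$, then there is $\gamma\in\Omega_{\tilde\gamma}$ such that
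\[
E(\gamma_t)+c_\Lambda|\delta E_{\gamma_t}|^2\le E(\tilde\gamma_t)+\eta\qquad\text{for all }t .
\]
\end{thm}

The third is the compactness theorem.

\begin{defi}
A sequence $u_j\in\cX$ is \emph{almost minimal} if
\[
\sup_jE(u_j)<\infty,\qquad|\delta E_{u_j}|\to0,\qquad E(u_j)-\area(u_j)\to0 .
\]
\end{defi}

\begin{thm}\label{T:compact}
Every almost minimal sequence has a subsequence for which $\V(u_j)\to\sum_i\V(\omega_i)$, where the $\omega_i$ are finitely many minimal disks with free boundary and minimal spheres. Along this subsequence, $\lim E(u_j)=\lim\area(u_j)=\sum_i\area(\omega_i)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:main}]
Apply Theorems \ref{T:conformal} and \ref{T:tight} with $\eta=1/j$ and $\Lambda=W+1$. We obtain $\gamma^j\in\Omega_\beta$ with
\begin{equation}\label{E:tight}
\area(\gamma^j_t)\le E(\gamma^j_t)\le W+\frac2j-c_\Lambda|\delta E_{\gamma^j_t}|^2\qquad\text{for all }t .
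\end{equation}
Since $\max_t\area(\gamma^j_t)\ge W$, we have $\max_tE(\gamma^j_t)\to W$.

Suppose the conclusion fails for some $\epsilon>0$. Then there are $j_k\to\infty$ and $t_k$ such that $\gamma^{j_k}_{t_k}$ has area greater than $W-1/k$ and lies at varifold distance at least $\epsilon$ from every finite sum of minimal disks with free boundary and minimal spheres of total area $W$. By \eqref{E:tight} this sequence is almost minimal and its areas tend to $W$. This contradicts Theorem \ref{T:compact}.
\end{proof}

\section{Conformal parametrization}\label{S:conformal}

We follow the idea of \cite[Appendix D]{CM08}, but we work with measurable conformal structures, so that the sweepout need not be mollified. We use the measurable Riemann mapping theorem in the following form \cite{AB60,AIM09}.

\smallskip
\emph{For each measurable $\mu:D\to\mathbf C$ with $\|\mu\|_\infty<1$ there is a unique quasiconformal homeomorphism $w^\mu$ of $\overline D$ that fixes $0$ and $1$ and solves $w_{\bar z}=\mu w_z$. If $\|\mu_n\|_\infty\le k<1$ and $\mu_n\to\mu$ almost everywhere, then $w^{\mu_n}\to w^\mu$ uniformly on $\overline D$, and hence so do the inverses. Composition with a quasiconformal homeomorphism of $\overline D$ preserves $C^0\cap W^{1,2}$, and the chain rule and the change of variables formula hold.}
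\smallskip

In particular, let $G_u=(\partial_iu\cdot\partial_ku)_{i,k}$, and let $g$ be the matrix of any metric conformal to $|dz+\mu\,d\bar z|^2$. Then
\begin{equation}\label{E:change}
E\big(u\circ(w^\mu)^{-1}\big)=\frac12\int_D\tr(g^{-1}G_u)\sqrt{\det g}\,,
\end{equation}
and the matrix $g^{-1}\sqrt{\det g}$ is a bounded continuous function of $\mu$ on $\{|\mu|\le k\}$.

\begin{proof}[Proof of Theorem \ref{T:conformal}]
Fix $\eps\in(0,1)$. For $u\in\cX$ set
\[
g_u=G_u+\eps(1+\tr G_u)\,\mathrm{Id},
\]
and let $\mu_u$ be the function for which $g_u$ is conformal to $|dz+\mu_u\,d\bar z|^2$. The ratio of the eigenvalues of $g_u$ is at most $1+1/\eps$. So $|\mu_u|\le k(\eps)<1$, and $\mu_u(x)$ is a continuous function of $\nabla u(x)$. Define
\[
P_\theta(u)=u\circ(w^{\theta\mu_u})^{-1}\in\cX,\qquad\theta\in[0,1].
\]

We claim that $(\theta,u)\mapsto P_\theta(u)$ is continuous. Let $(\theta_n,u_n)\to(\theta,u)$. It suffices to argue along a subsequence on which $\nabla u_n\to\nabla u$ almost everywhere. Then $\theta_n\mu_{u_n}\to\theta\mu_u$ almost everywhere, so $P_{\theta_n}(u_n)\to P_\theta(u)$ uniformly. The energies converge by \eqref{E:change}, since $G_{u_n}\to G_u$ in $L^1$. Hence the convergence is also strong in $W^{1,2}$, which proves the claim.

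The map $P_0$ is the identity, and every $P_\theta$ fixes the constant maps. Thus $t\mapsto P_1(\gamma_t)$ is homotopic to $\gamma$ for every $\gamma\in\Omega$. Since $G_u\le g_u$ and $\det g_u\le\det G_u+2\eps(1+\tr G_u)^2$, formula \eqref{E:change} yields
\[
E(P_1(u))\le\int_D\sqrt{\det g_u}\le\area(u)+\sqrt{2\eps}\,\big(\pi+2E(u)\big).
\]
Now choose $\gamma\in\Omega_\beta$ with $\max_t\area(\gamma_t)\le W+\eta/2$, and then choose $\eps$ small.
\end{proof}

\section{Construction of the tightening process}\label{S:tight}

\begin{proof}[Proof of Theorem \ref{T:tight}]
Let $E(u)\le\Lambda$, $\|\xi\|\le1$ and $0\le\tau\le1$. Since $F$ is smooth and $F(p,0)=p$, we have $|u^{\tau\xi}-u|\le C\tau$ and $|\nabla u^{\tau\xi}-\nabla u|\le C\tau(|\nabla u|+|\nabla\xi|)$. By \eqref{E:lip} there is $L=L(\Lambda)$ such that
\[
|\delta E_u|\le L,\qquad|\delta E_{u^{\tau\xi}}-\delta E_u|\le L\tau .
\]
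Integrating in $\tau$, we get
\begin{equation}\label{E:taylor}
E(u^{\tau\xi})\le E(u)+\tau\,\delta E_u(\xi)+\tfrac12L\tau^2 .
\end{equation}

Write $u_t=\tilde\gamma_t$. There is a continuous path $\xi_t\in\cZ$ with
\[
\|\xi_t\|\le1,\qquad\delta E_{u_t}(\xi_t)<-|\delta E_{u_t}|+\eta .
\]
Indeed, near each $t$ a constant choice works by \eqref{E:lip}. Both conditions are convex in $\xi_t$, so the local choices can be joined by a partition of unity. Set
\[
\tau_t=|\delta E_{u_t}|/L\in[0,1],\qquad\gamma_t=u_t^{\tau_t\xi_t}.
\]
The maps $u_0$ and $u_1$ are constant, so $\tau_0=\tau_1=0$. Thus $\gamma$ is a sweepout, and $u_t^{\theta\tau_t\xi_t}$, $\theta\in[0,1]$, is a homotopy from $\tilde\gamma$ to $\gamma$. By \eqref{E:taylor},
\[
E(\gamma_t)\le E(u_t)+\eta-\tfrac12L\tau_t^2 .
\]
Also $|\delta E_{\gamma_t}|\le|\delta E_{u_t}|+L\tau_t=2L\tau_t$. The theorem follows with $c_\Lambda=1/(8L)$.
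\end{proof}

\section{Compactness of maximal slices}\label{S:compact}

In this section $u_j$ is an almost minimal sequence, defined on half planes $H_j=\{x_2>-d_j\}$, and $U_j$ is the double of $u_j$ across $\partial H_j$. By \eqref{E:pointwise} and \eqref{E:data}, the maps $U_j$ satisfy \eqref{E:approx} with $\lambda_j=C|\nabla U_j|^2dx$ and $s_j\to0$, and
\begin{equation}\label{E:conf}
|\nabla U_j|^2\le CJ(U_j)+e_j,\qquad\|e_j\|_1\to0 .
\end{equation}
We pass to subsequences without changing notation.

\subsection{Convergence away from finitely many points}

\begin{prop}\label{P:local}
Suppose that either $d_j=0$ for all $j$, or $d_j\to\infty$. Let $H_\infty$ be $H$ in the first case and $\R^2$ in the second. Then there are a finite set $S\subset\R^2$ and a map $u:H_\infty\to\cN$ such that, along a subsequence, $u_j\to u$ in $W^{1,2}(B\cap H_\infty)$ for every open $B\Subset\R^2\setminus S$. The map $u$ is a minimal disk with free boundary in the first case and a minimal sphere in the second.
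\end{prop}

\begin{proof}
We may assume that $U_j\to U$ weakly in $W^{1,2}_\loc(\R^2)$, strongly in $L^2_\loc$, and almost everywhere. Put $w_j=U_j-U$. We may also assume that $|\nabla U_j|^2dx$ and $|\nabla w_j|^2dx$ converge weakly to finite measures $\mu$ and $\nu$ on $\R^2$. Then $\mu=\nu+|\nabla U|^2dx$.

\smallskip
\emph{Step 1: $\nabla w_j\to0$ in $L^1_\loc$.} By Theorem \ref{T:area}, $\nabla U_j=K*m_j+f_j$, where the measures $m_j$ have bounded total variation and $\|f_j\|_2\to0$. The kernel $K$ is the sum of a bounded Lipschitz function and a function of arbitrarily small $L^1$ norm. By the Arzel\`a--Ascoli theorem, $K*m_j$ is therefore precompact in $L^1_\loc$. So is $\nabla U_j$, and its only possible limit is $\nabla U$.

\smallskip
\emph{Step 2: $\nu$ is carried by a finite set.} In the limit, $U$ satisfies \eqref{E:approx} with $\lambda=C\mu$ and $s=0$. So $w_j$ satisfies \eqref{E:approx} with the measure $\lambda_j+C\mu$ and the number $s_j$. Fix $\chi\in C_c^\infty(\R^2,[0,1])$ and apply Corollary \ref{C:area} to $w_j$. We have $b\to0$ because $w_j\to0$ in $L^2_\loc$, and $a\le C\int\chi\,d\mu+o(1)$ by Step 1. Hence
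\[
\int\chi^2J(w_j)=\area(\chi w_j)+o(1)\le C\Big(\int\chi\,d\mu\Big)^2+o(1).
\]
Let $A_j=\{x\in\supp\chi:|\nabla w_j(x)|>1\}$. By Step 1, the integral of $\chi^2|\nabla w_j|^2$ outside $A_j$ tends to zero, and $|A_j|\to0$. The latter implies $\|\nabla w_j-\nabla U_j\|_{L^2(A_j)}=\|\nabla U\|_{L^2(A_j)}\to0$. Using \eqref{E:conf}, we find
\[
\int\chi^2|\nabla w_j|^2=\int_{A_j}\chi^2|\nabla U_j|^2+o(1)\le C\int_{A_j}\chi^2J(U_j)+o(1)\le C\int\chi^2J(w_j)+o(1).
\]
Therefore $\int\chi^2d\nu\le C(\int\chi\,d\mu)^2$. It follows that
\begin{equation}\label{E:lions}
\nu(A)\le C\mu(A)^2
\end{equation}
for compact sets $A$, and then for Borel sets by inner regularity.

Let $S$ be the set of atoms of $\mu$. The measures $\mu$ and $\nu$ agree on points, so by \eqref{E:lions} each atom has mass at least $1/C$, and $S$ is finite. For any $\delta>0$ we can partition $\R^2\setminus S$ into finitely many Borel sets of $\mu$-measure at most $\delta$. Summing \eqref{E:lions} over them gives $\nu(\R^2\setminus S)\le C\delta\mu(\R^2)$. Thus $\nu(\R^2\setminus S)=0$, and $U_j\to U$ strongly in $W^{1,2}_\loc(\R^2\setminus S)$.

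\smallskip
\emph{Step 3: the limit.} On $H_\infty$ put $u=U'+U''$. Then $u_j\to u$ as stated, so $u$ takes values in $\cN$ and is weakly conformal. In the first case its trace lies in $\Gamma$ and $U$ is its double. In the second case $U=\Phi(u)$, and we write $Q^\sharp(u)=Q(u)$.

Passing to the limit in \eqref{E:double} and \eqref{E:conf} gives $\Delta U=Q^\sharp(u)$ on $\R^2\setminus S$ and $|\nabla U|^2\le CJ(U)$. The equation holds across $S$ as well. To see this, multiply a test function by $1-\sum_{p\in S}\eta^p$, where the $\eta^p$ are logarithmic cutoffs shrinking to $p$, and use $\nabla U\in L^2$ and $Q^\sharp(u)\in L^1$. For the same reason $U(-1/z)$ solves the corresponding equation on all of $\R^2$. By Lemma \ref{L:reg}, $U$ is $C^{1,\alpha}$ on $\R^2\cup\{\infty\}$.

Thus $u$ is a $C^{1,\alpha}$ map on $\overline D$ or on $\mathbf S^2$, with $\Delta(\Phi\circ u)=Q(u)$. In the first case the symmetry of $U$ gives
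\[
\partial_\nu(\Phi'\circ u)=0,\qquad\Phi''\circ u=0\qquad\text{on }\partial D .
\]
The Schauder estimates for the Neumann and Dirichlet problems now show, by induction, that $u$ is smooth. Since $\Phi'+\Phi''$ is the inclusion of $\cN$ in $\R^N$, whose Hessian is the second fundamental form, adding the two components of the equation gives the harmonic map equation for $u$. Finally, $\partial_\nu(\Phi'\circ u)$ is the projection of $\partial_\nu u$ onto $T_u\Gamma$, so $\partial_\nu u\perp\Gamma$.
\end{proof}

\subsection{An energy gap for pieces}

\begin{defi}
A \emph{piece} of the sequence $u_j$ is a sequence of Lipschitz functions $\chi_j:\overline{H_j}\to[0,1]$ such that
\[
\|\nabla\chi_j\|_2\to0,\qquad\int_{H_j}\chi_j(1-\chi_j)|\nabla u_j|^2\to0,
\]
and such that $m_j=\int_{H_j}\chi_j|\nabla u_j|^2$ converges. The limit $m$ is the \emph{mass} of the piece.
\end{defi}

This notion is invariant under translations and dilations of the domains.

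\begin{lemma}\label{L:gap}
There is $\eps_0>0$, depending only on $\Gamma\subset\cN\subset\R^N$, such that every piece of an almost minimal sequence has mass $m=0$ or $m\ge\eps_0$.
\end{lemma}

\begin{proof}
Extend $\chi_j$ evenly across $\partial H_j$ and apply Corollary \ref{C:area} to $U_j$ and $\chi_j$. The maps $U_j$ are uniformly bounded and $\|\nabla\chi_j\|_2\to0$. Hence $a\le Cm+o(1)$, $b\to0$, and $\nabla(\chi_jU_j)-\chi_j\nabla U_j\to0$ in $L^2$. Together with \eqref{E:conf} this gives
\[
m=\int_{H_j}\chi_j^2|\nabla u_j|^2+o(1)\le C\int_{\R^2}\chi_j^2J(U_j)+o(1)=C\area(\chi_jU_j)+o(1)\le Cm^2+o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:compact}}

We prove the following statement by induction on $n\ge0$.

\smallskip
\noindent$(\ast_n)$ \emph{If $\chi_j$ is a piece of an almost minimal sequence $u_j$, with mass $m<2^n\eps_0$, then a subsequence of $\V(u_j,\chi_j)$ converges to a finite sum of varifolds of minimal disks with free boundary and minimal spheres.}
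\smallskip

The theorem follows by taking $\chi_j\equiv1$ along a subsequence on which $E(u_j)$ converges. The identity for the areas is obtained by testing the varifolds with $f\equiv1$.

If $m=0$, then $\V(u_j,\chi_j)\to0$. By Lemma \ref{L:gap} this proves $(\ast_0)$. Now assume $(\ast_{n-1})$ and let $0<m<2^n\eps_0$.

\smallskip
\emph{Choice of scale.} Let $\mu_j$ be the measure $\chi_j|\nabla u_j|^2dx$ on $H_j$. The function $r\mapsto\max_x\mu_j(B_r(x))$ is continuous and runs from $0$ to $m_j$. After a translation and a dilation we may therefore assume
\[
\max_x\mu_j(B_1(x))=\mu_j(B_1(0))=m_j/2 .
\]
In particular $d_j>-1$. Along a subsequence, either $d_j\to\infty$ or $d_j$ is bounded. In the latter case we translate by a bounded amount to make $d_j=0$. In both cases there is a fixed $\rho$ such that
\begin{equation}\label{E:half}
\mu_j(B_1(x))\le m_j/2\quad\text{for all }x,\qquad\mu_j(\R^2\setminus B_\rho(0))\le m_j/2 .
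\end{equation}
Let $u$ and $S$ be given by Proposition \ref{P:local}. By the Poincar\'e inequality we may assume that $\chi_j$ tends to a constant $c$, and $u_j$ to $u$, almost everywhere on $H_\infty$. The definition of a piece and Fatou's lemma give $c(1-c)\int|\nabla u|^2=0$. So $c\V(u)$ is either $0$ or $\V(u)$.

\smallskip
\emph{Splitting.} For $p\in S\cup\{\infty\}$ choose logarithmic cutoffs $\eta^p_j$ at $p$, with $\|\nabla\eta^p_j\|_2\to0$ and with disjoint supports that shrink to $p$ as $j\to\infty$. We require the support to lie in $B_1(p)$ if $p\in S$, and outside $B_\rho(0)$ if $p=\infty$. The function $\zeta_j=1-\sum_p\eta^p_j$ has compact support in $\R^2\setminus S$, and $\zeta_j\to1$ pointwise there. Keeping these cutoffs fixed and passing to a sufficiently sparse subsequence of $(u_j,\chi_j)$, we may assume
\begin{equation}\label{E:diag}
\int_{H_\infty\cap\,\supp\zeta_j}|\nabla u_j-\nabla u|^2\to0 ,
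\end{equation}
the domain of integration being contained in $H_j$. We write
\[
\V(u_j,\chi_j)=\V(u_j,\chi_j\zeta_j)+\sum_{p\in S\cup\{\infty\}}\V(u_j,\chi_j\eta^p_j).
\]
By \eqref{E:diag}, the gradients $\nabla u_j$, restricted to $\supp\zeta_j$ and extended by zero, converge to $\nabla u$ in $L^2(H_\infty)$. Hence the first term converges to $c\V(u)$ by dominated convergence.

We check that each $\chi_j\eta^p_j$ is again a piece, after passing to a subsequence on which its mass converges. Its gradient tends to zero in $L^2$, and
\[
\chi_j\eta^p_j(1-\chi_j\eta^p_j)\le\chi_j(1-\chi_j)+\eta^p_j(1-\eta^p_j).
\]
The last term vanishes outside $\supp\zeta_j$, so \eqref{E:diag} gives
\[
\int_{H_j}\eta^p_j(1-\eta^p_j)|\nabla u_j|^2\le2\int_{H_\infty}\eta^p_j|\nabla u|^2+o(1)\to0 .
\]
By \eqref{E:half}, the mass of this piece is at most $m/2<2^{n-1}\eps_0$. Applying $(\ast_{n-1})$ to each of the finitely many $p$ in turn proves $(\ast_n)$. This completes the proof of Theorem \ref{T:compact}, and with it that of Theorem \ref{T:main}. \qed

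\section{Modifications for prescribed end points}\label{S:fixed}

Lin--Sun--Zhou also consider a variant \cite[Theorem 0.2]{LSZ} in which $\Gamma$ is a Jordan curve and the paths join two given weakly conformal disks $\bar v_0,\bar v_1\in\cX$, with $W>A:=\max_i\area(\bar v_i)$. The conclusions of Theorem \ref{T:main} hold for such classes of paths too.

Indeed, $\mu_u=0$ when $u$ is weakly conformal, so the maps $P_\theta$ of Section \ref{S:conformal} fix the end points. In Section \ref{S:tight}, fix $A'\in(A,W)$ and multiply $\tau_t$ by a continuous function of $E(u_t)$, with values in $[0,1]$, that vanishes on $[0,A]$ and equals $1$ on $[A',\infty)$. The end points are then unchanged, and \eqref{E:taylor} still gives $E(\gamma_t)\le E(u_t)+\eta$ for all $t$. The inequality of Theorem \ref{T:tight} therefore holds for every slice with $\area(\gamma_t)>A'+\eta$, which is all that the proof of Theorem \ref{T:main} needs.

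The variant in \cite{LSZ} contains a further assertion about the degrees of the limit disks along $\partial D$. That assertion is not part of Theorem \ref{T:main}, and we do not address it here.

\begin{thebibliography}{99}

\bibitem{Ad75} D. R. Adams, \emph{A note on Riesz potentials}, Duke Math. J. 42 (1975), 765--778.

\bibitem{AB60} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.

\bibitem{AIM09} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BM92} L. Boccardo and F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{BC85} H. Brezis and J.-M. Coron, \emph{Convergence of solutions of $H$-systems or how to blow bubbles}, Arch. Rational Mech. Anal. 89 (1985), 21--56.

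\bibitem{CZ26} D. R. Cheng and X. Zhou, \emph{Existence of classical minimal surfaces in $4$ and $5$-manifolds}, arXiv:2606.24754.

\bibitem{CM08} T. H. Colding and W. P. Minicozzi II, \emph{Width and finite extinction time of Ricci flow}, Geom. Topol. 12 (2008), 2537--2586.

\bibitem{DP26} G. De Philippis and A. Pigati, \emph{Michael--Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds}, arXiv:2601.10647.

\bibitem{Fr00} A. Fraser, \emph{On the free boundary variational problem for minimal disks}, Comm. Pure Appl. Math. 53 (2000), 931--971.

\bibitem{Gr81} M. Gr\"uter, \emph{Regularity of weak $H$-surfaces}, J. Reine Angew. Math. 329 (1981), 1--15.

\bibitem{GJ87} R. Gulliver and J. Jost, \emph{Harmonic maps which solve a free-boundary problem}, J. Reine Angew. Math. 381 (1987), 61--89.

\bibitem{HRT16} T. Huxol, M. Rupflin and P. M. Topping, \emph{Refined asymptotics of the Teichm\"uller harmonic map flow into general targets}, arXiv:1502.05791.

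\bibitem{LP19} P. Laurain and R. Petrides, \emph{Existence of min-max free boundary disks realizing the width of a manifold}, Adv. Math. 352 (2019), 326--371; arXiv:1806.04665.

\bibitem{LSZ} L. Lin, A. Sun and X. Zhou, \emph{Min-max minimal disks with free boundary in Riemannian manifolds}, Geom. Topol. 24 (2020), 471--532; arXiv:1806.04664.

\bibitem{Li85} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{Pa96} T. H. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. 44 (1996), 595--633.

\bibitem{PR04} M. Passare and H. Rullg\aa rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004), 481--507.

\bibitem{SU81} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.

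\bibitem{Sc06} C. Scheven, \emph{Partial regularity for stationary harmonic maps at a free boundary}, Math. Z. 253 (2006), 135--157.

\bibitem{St84} M. Struwe, \emph{On a free boundary problem for minimal surfaces}, Invent. Math. 75 (1984), 547--560.

\bibitem{St08} M. Struwe, \emph{Variational methods}, 4th ed., Springer, 2008.

\bibitem{Su22} Y. Sun, \emph{Min-max free boundary minimal surface with genus at least one}, arXiv:2203.06305.

\bibitem{Wi71} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
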